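# Flux-independent sensitivity study of a sapphire detector using coherent scattering and elastic antineutrino-proton scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Projected measurements of the weak mixing angle by coherent elastic neutrino-nucleus scattering (CEνNS) at reactors are limited by the antineutrino flux. It is shown that a hydrogen target placed beside the detector removes this limitation. If each proton recoil of momentum $q>q_0$ is given the weight $1-(q_0/q)^3$, the weighted rate is proportional to the CEνNS rate above $q_0$ for every antineutrino spectrum. The construction extends to the complete cross sections, and a second weight eliminates the axial charge of the proton. With 5 kg of sapphire and 5 kg of hydrogen exposed for one year, the projected uncertainty on $\sin^2\theta_W$ is 1.3% at 90% confidence level (C.L.), against 7.1% found earlier for 10 kg of sapphire. The corresponding $1\sigma$ value of 0.8% is below the 1% projected for a 100 kg argon detector, and it uses no information on the normalization or shape of the flux. The sensitivity to a vector mediator is also extracted.

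## I. INTRODUCTION

The CEνNS process was predicted by Freedman [1] and first observed by the COHERENT group [2]. Its rate is fixed by the weak charge of the nucleus, and hence by the weak mixing angle. With reactor antineutrinos, the CONUS+ group has recently obtained $\sin^2\theta_W=0.226\pm0.022$ [3].

Behera [4] has studied a 10 kg sapphire detector for the Indian Coherent Neutrino-nucleus Scattering Experiment (ICNSE). The expected uncertainty on $\sin^2\theta_W$ is 7.1–8.6% at 90% C.L., and it hardly improves with reactor power. Other projections are also limited by systematic effects [5–8]. Germanium detectors level off at 5–6% (90% C.L.) even with 500 kg yr [6]. A Skipper-CCD detector using the Daya Bay spectrum reaches 1.4% ($1\sigma$) [7]. The best projection known to us that includes flux and threshold errors is 1% ($1\sigma$), for 100 kg of argon with a flux known to 1.5% [8]. All of these take the flux from outside the experiment, including its unmeasured part below the inverse beta decay (IBD) threshold.

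The idea of cancelling a flux in a ratio is not new. Normalizing CEνNS to a well-known rate was suggested in Ref. [9], ratios between nuclei were considered in Ref. [10], and IBD normalization was proposed for electron scattering in Ref. [11]. Matching the energy responses of two detectors goes back to solar neutrino and dark matter studies [12]. Proton recoils have been proposed for reconstructing supernova neutrino spectra [13].

The present study derives explicit sum rules that connect axial scattering on protons to CEνNS and to IBD. To our knowledge they have not been given before. They need no unfolding and retain every sapphire event. They also retain the full dependence on $\sin^2\theta_W$, most of which cancels in a ratio between two coherently scattering nuclei.

The setup and the source are described in Secs. II and III. The sum rules are derived in Sec. IV, and the event rates are given in Sec. V. The uncertainties are obtained in Sec. VI. Section VII presents the sensitivities, and Sec. VIII gives a summary. All numbers follow from the displayed formulas, and no simulation is used.

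## II. PROPOSED DETECTOR SETUP

The running conditions of Ref. [4] are kept. They are a sapphire threshold $T_0=100$ eV, an efficiency of 80%, a fiducial fraction of 90%, a reactor duty cycle of 70%, and one year of exposure. The 10 kg of target is divided into 5 kg of sapphire and 5 kg of hydrogen. The two detectors run simultaneously at the same distance from the core and are assigned the same efficiencies.

The hydrogen detector records proton recoil energies and counts IBD events. Because the proton is light, only recoils above 1.6 keV are needed. Proton-recoil counters with gamma-ray rejection, proton calibrations down to 2 keV, and pressurized hydrogen chambers have each been demonstrated [14]. A low-background detector of the required size, about 3 m³ at 20 bar, is an assumption of this study.

## III. ELECTRON ANTINEUTRINOS FROM THE REACTOR

The sum rules hold for an arbitrary spectrum $\phi(E)$. A definite spectrum is needed only to forecast the size of the errors. For this purpose the $^{235}$U fit of Ref. [15] is used at all energies,

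$$\phi(E)=\exp(0.870-0.160E-0.091E^2) \tag{1}$$

per fission and per MeV. Energies are in MeV unless stated otherwise.

Table I lists the moments $I_n(a)=\int_a^\infty E^n\phi\,dE$. Here $I_0$ is an error function and $I_{-2}$ is evaluated with Simpson's rule. Integration by parts gives the others through

$$0.182\,I_{n+1}=a^n\phi(a)+nI_{n-1}-0.160\,I_n .$$

**Table I.** Moments of the reference spectrum.

| $a$ (MeV) | $I_{-2}$ | $I_0$ | $I_1$ | $I_2$ |
|---|---|---|---|---|
| 0 | – | 5.324 | 8.435 | 21.84 |
| 0.863 | 1.315 | 3.441 | 7.650 | 21.39 |
| 1.121 | 0.817 | 2.960 | 7.175 | 20.92 |
| 1.804 | 0.279 | 1.898 | 5.638 | 18.66 |

## IV. FLUX-INDEPENDENT MEASUREMENT OF THE CEνNS PROCESS

A recoil of energy $T$ and mass $M$ is labelled by the smallest antineutrino energy that can produce it, $x=\sqrt{MT/2}=q/2$. At leading order in $E/M$, and for $x\le E$, the cross sections on a nucleus $i$ and on a proton are [1,13]

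$$\frac{d\sigma_i}{dx}=\frac{G_F^2}{\pi}Q_i^2\,x\left(1-\frac{x^2}{E^2}\right),\qquad
\frac{d\sigma_p}{dx}=\frac{G_F^2}{\pi}g_p^2\,x\left(1+\frac{x^2}{E^2}\right). \tag{2}$$

Here $Q_i=N_i-(1-4\sin^2\theta_W)Z_i$, and $g_p\simeq1.30$ is the neutral-current axial charge of the proton. The small terms left out of Eq. (2) are restored in Sec. IV C.

### A. Sum rule between proton and nuclear recoils

Let each proton recoil be counted with a weight $w(x)$. The weighted cross section is $(3G_F^2g_p^2/4\pi)\,S(E)$, where

$$S(E)=\frac43\int_0^E w(x)\left(1+\frac{x^2}{E^2}\right)x\,dx . \tag{3}$$

This relation can be inverted. With $P(E)=\int_0^E w\,x\,dx$, multiplying Eq. (3) by $E^2$ and differentiating gives

$$(E^2S)'=\tfrac43\left(2EP+2E^2P'\right)=\tfrac83E\,(EP)' .$$

Hence $(EP)'=\frac38(2S+ES')$, which integrates to $EP=\frac38\left(ES+\int_0^ES\right)$. Therefore

$$w(x)=\frac{3}{8x}\frac{d}{dx}\left[S(x)+\frac1x\int_0^xS(E)\,dE\right]. \tag{4}$$

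Every step is reversible if $S$ is Lipschitz continuous and vanishes below some positive energy. Any such cross section can thus be reproduced by weighting proton recoils.

From Eq. (2), the CEνNS cross section above $x=a$ is $(G_F^2Q_i^2/4\pi)\,S_a(E)$. Here $S_a=(E^2-a^2)^2/E^2$ for $E>a$, and it is zero otherwise. For $x>a$ the bracket in Eq. (4) equals $\frac43x^2-4a^2+\frac{8a^3}{3x}$, so that

$$w_a(x)=\left(1-\frac{a^3}{x^3}\right)\theta(x-a). \tag{5}$$

Let $n_i$ and $n_p$ be the exposures of the nuclei and protons, including efficiency and geometry. For sapphire we define

$$W=\sum_in_iQ_i^2,\qquad p_i=\frac{n_iQ_i^2}{W},\qquad a_i=\sqrt{\frac{M_iT_0}{2}},\qquad v=\sum_ip_iw_{a_i}.$$

Let $N_S$ be the expected sapphire count above $T_0$, and let $V$ be the expected sum of $v$ over the proton recoils. Both are proportional to $\int\phi\sum_ip_iS_{a_i}\,dE$. It follows that

$$\boxed{\;\frac{N_S}{V}=\frac{W}{3n_pg_p^2}\equiv R\;} \tag{6}$$

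The cancellation takes place at each energy separately. Equation (6) is therefore independent of the reactor power, the fuel composition, and the spectrum both above and below the IBD threshold.

### B. Elimination of the axial charge of the proton

Up to small corrections, $g_p=g_A-g_A^s$. The first term is known from neutron decay, and the strange contribution is computed on the lattice with an error of about 0.01 [16]. An uncertainty of 1% on $g_p$ is assumed wherever this input is used. The input can also be avoided, because the same protons undergo IBD.

At leading order the IBD cross section is $\sigma_0E_ep_e$, where $E_e=E-\Delta$ and $p_e$ are the positron energy and momentum. Here $\Delta=1.293$ MeV and $\sigma_0=9.52\times10^{-44}$ cm²/MeV² [17]. The threshold is $E_\beta=\Delta+m_e=1.804$ MeV.

The detection efficiency is taken to turn on at threshold so that the accepted cross section is Lipschitz continuous. For definiteness the turn-on factor is chosen as $p_e/E_e$; any other known one is treated in the same way. The accepted cross section is then $\sigma_0S_\beta$, with $S_\beta=(E-\Delta)^2-m_e^2$ for $E>E_\beta$. Equation (4) gives the weight

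$$u(x)=\left[1-\frac{9\Delta}{8x}+\frac{E_\beta^2(\Delta-2m_e)}{8x^3}\right]\theta(x-E_\beta). \tag{7}$$

The bracket equals $1-1.455/x+0.110/x^3$ and rises monotonically from 0.21 to 1. Let $U$ be the expected sum of $u$ over the proton recoils and $N_\beta$ the expected IBD count. Then, for every flux,

$$\frac{U}{N_\beta}=\frac{3G_F^2g_p^2}{4\pi\sigma_0},\qquad\text{and hence}\qquad
\boxed{\;W=\frac{4\pi\sigma_0n_p}{G_F^2}\,\frac{N_S}{N_\beta}\,\frac UV\;} \tag{8}$$

Neither the flux nor $g_p$ appears in the second relation.

### C. Corrections beyond the leading order

Recoil and weak magnetism change the proton rate by about 2%, so an analysis of real data must include them. They do not spoil the cancellation.

Let $x=(T+\sqrt{T^2+2m_pT})/2$ be the exact minimum energy. Let $k(E,x)=d\sigma_p/dx$ be the complete elastic cross section, with the vector coupling and all form factors [18]. It is a quadratic polynomial in $1/E$ whose coefficients are smooth in $x$. On the diagonal,

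$$k(E,E)=\frac{2G_F^2g_p^2}{\pi}E\,[1+O(E/m_p)],$$

which is positive at reactor energies.

Let $\sigma(E)$ be any Lipschitz cross section that vanishes for $E\le a$, with $a>0$. By differentiation, the condition $\int_a^Ew\,k\,dx=\sigma(E)$ is equivalent to

$$w(E)=\frac{\sigma'(E)}{k(E,E)}-\int_a^E\frac{\partial_Ek(E,x)}{k(E,E)}\,w(x)\,dx . \tag{9}$$

This is a Volterra equation of the second kind, and its kernel is bounded by a constant $C$ over the reactor range. The $n$th term of its iterative solution is bounded by $\sup|\sigma'/k|\,[C(E-a)]^n/n!$. The series therefore converges, and the same bound applied to the difference of two solutions shows uniqueness.

A bounded weight that cancels the flux exactly thus always exists. The function $\sigma$ may include the sapphire resolution and efficiency curve, the axial term of $^{27}$Al, and the radiative corrections to CEνNS [19] or IBD. The weights are evaluated at the trial values of the couplings. Since these corrections alter the uncertainties only slightly, Eqs. (5) and (7) are used below.

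## V. EVENT RATES IN THE DETECTORS

For $\sin^2\theta_W=0.2386$ the weak charges are $Q_{\rm Al}=13.407$ and $Q_{\rm O}=7.635$. They give $p_{\rm Al}=0.673$, $p_{\rm O}=0.327$, and $R=1.04$ for equal target masses. The dependence on the mixing angle is

$$\lambda=\frac{d\ln W}{d\ln\sin^2\theta_W}=8\sin^2\theta_W\,\frac{\sum_i n_iZ_iQ_i}{W}=1.90 . \tag{10}$$

The corresponding derivative for the proton rate is of order 0.01 and is neglected.

A threshold of 100 eV corresponds to $a_{\rm O}=0.863$ and $a_{\rm Al}=1.121$. The integral

$$F(a)=\int\phi S_a\,dE=I_2-2a^2I_0+a^4I_{-2} \tag{11}$$

equals 17.00, 14.77 and 9.26 at $a_{\rm O}$, $a_{\rm Al}$ and $E_\beta$, respectively. Hence $\bar F=\sum_i p_iF(a_i)=15.50$. Similarly, with the moments taken at $E_\beta$,

$$B=\int\phi S_\beta\,dE=I_2-2\Delta I_1+(\Delta^2-m_e^2)I_0=6.75 .$$

Let $N_p$ be the number of proton recoils of all energies, and let angular brackets denote averages over them. The mean weights and the event ratios are

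$$\langle v\rangle=\frac{\bar F}{I_2(0)}=0.710,\qquad \langle u\rangle=\frac{B}{I_2(0)}=0.309,\qquad \frac{N_S}{N_p}=0.74,\qquad \frac{N_\beta}{N_p}=1.38 .$$

For a direct comparison, $N_S$ is computed from the rates per kg and day tabulated in Ref. [4].

## VI. EXTRACTION OF THE DETECTOR SENSITIVITY

The two determinations of $g_p$ are combined with a fixed weight $\omega$ between 0 and 1. Up to a known constant, the estimator formed from the observed counts and sums is

$$\ln\hat W=\ln N_S-\ln V+\omega\,(\ln U-\ln N_\beta)+(1-\omega)\ln g_{p,\rm th}^2 . \tag{12}$$

The choice $\omega=0$ uses no IBD events, and $\omega=1$ uses no theoretical value of $g_p$. Every choice is independent of the flux.

### A. Statistical uncertainty

The three samples are independent Poisson processes, for which a weighted sum has variance $\int w^2dN$. For large counts this gives

$$\sigma_{\rm stat}^2=\frac1{N_S}+\frac{\omega^2}{N_\beta}+\frac1{N_p}\left\langle\left(\frac v{\langle v\rangle}-\frac{\omega u}{\langle u\rangle}\right)^2\right\rangle . \tag{13}$$

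Since $0\le v\le1$, we have $\langle v^2\rangle/\langle v\rangle^2\le1/\langle v\rangle=1.41$. For $\omega=0$ this implies $\sigma^2_{\rm stat}\le(1+R)/N_S=2.04/N_S$ for any spectrum.

If the spectral shape were known exactly, the two total counts would be sufficient statistics for $R$, and the variance would be $1/N_S+1/N_p=1.74/N_S$. Complete ignorance of the shape thus increases the statistical error by less than 9%.

The terms containing $u$ are bounded with the moments $J_k=I_2(0)\,\langle x^{-k}\theta(x-E_\beta)\rangle$. From Eq. (3), with the $I_n$ taken at $E_\beta$,

$$\begin{aligned}
J_0&=I_2-\tfrac23E_\beta^2I_0-\tfrac13E_\beta^4I_{-2}=13.55,\\
J_1&=\tfrac{16}9I_1-\tfrac43E_\beta I_0-\tfrac49E_\beta^3I_{-2}=4.727,\\
J_3&=\tfrac4{3E_\beta}\left(I_0-E_\beta^2I_{-2}\right)=0.731 .
\end{aligned} \tag{14}$$

Above threshold, $1-1.455/x\le u\le1-1.42/x$. The Cauchy–Schwarz inequality gives $J_2\le\sqrt{J_1J_3}$. Hence

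$$\frac{\langle u^2\rangle}{\langle u\rangle^2}\le\frac{I_2(0)}{B^2}\left[B-1.42\left(J_1-1.455\sqrt{J_1J_3}\right)\right]=1.86 .$$

In the same range $v=1-1.158/x^3$. Both $u$ and $v$ increase there, so Chebyshev's integral inequality gives

$$\frac{\langle uv\rangle}{\langle u\rangle\langle v\rangle}\ge\frac{1-1.158\,J_3/J_0}{\langle v\rangle}=1.32 .$$

Substitution in Eq. (13) yields

$$\sigma_{\rm stat}^2\le\frac{1+0.74\,(1.41-2.64\,\omega+2.59\,\omega^2)}{N_S}. \tag{15}$$

### B. Systematic uncertainties

Let the reconstructed energy be $Te^{\delta(T)}$. To first order, a weighted sum changes by $\int\delta\,(dw/d\ln T)\,dN$. The sapphire cut and the weights $v$ and $u$ are all nondecreasing. For $|\delta|\le\eta$, each sum is therefore shifted at most as much as by a constant $\delta=\eta$. By Minkowski's inequality, the same bound holds for the standard deviation if $\delta(T)$ is random, with standard deviation $\eta$ and arbitrary correlations.

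For constant $\delta$, Eq. (6) shows that $\ln N_S$ and $\ln V$ have the same slope $\kappa$. It is fixed by

$$D(a)=-\tfrac a2F'(a)=2a^2\left(I_0-a^2I_{-2}\right),$$

which equals 3.67, 4.86 and 6.44 at $a_{\rm O}$, $a_{\rm Al}$ and $E_\beta$. For $U$, Eq. (3) shows that the rescaling replaces $S_\beta(E)$ by $e^{-\delta}S_\beta(Ee^{\delta/2})$. The two slopes are

$$\kappa=\frac{\sum_ip_iD(a_i)}{\bar F}=0.29,\qquad
\kappa_u=\frac{I_2(E_\beta)-\Delta I_1(E_\beta)}{B}-1=0.68 . \tag{16}$$

In sapphire, a calibration error enters Eq. (12) with coefficient $\kappa$, and a nonlinearity with coefficient at most $\kappa$. In hydrogen the coefficients are $|\kappa-\omega\kappa_u|$ and at most $\kappa+\omega\kappa_u$. The squares of these four coefficients add up to $4\kappa^2+2\omega^2\kappa_u^2$. The hydrogen resolution enters only at second order in its relative width and is neglected.

**Table II.** Systematic uncertainties used in the analysis.

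| Source | Size (%) | Origin |
|---|---|---|
| Flux normalization and shape | unconstrained | – |
| Energy calibration, each detector | 1.0 | value of Ref. [4] |
| Nonlinearity of any form, each detector | 1.0 | value of Ref. [4] |
| Sapphire-to-hydrogen exposure ratio | 0.5 | assumed |
| IBD-to-elastic normalization | 0.5 | assumed |
| Theoretical $g_p$ (absent for $\omega=1$) | 1.0 | assumed |

Adding the entries of Table II in quadrature gives

$$\sigma_{\rm sys}^2\le\left[0.59+1.18\,\omega^2+4(1-\omega)^2\right]\times10^{-4}. \tag{17}$$

### C. Limitation of a normalization by IBD alone

The proton recoils provide information that even a perfect IBD spectrometer cannot. Consider a weighted CEνNS count $Y=\sum w(T)$, where $w$ has bounded variation and vanishes below the detector threshold. If its expectation is fixed by the IBD spectrum for every flux, its cross section must vanish for $E<E_\beta$.

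Let $M$ be the lightest nuclear mass in the target and $t$ the lower end of the support of $w$. Suppose that $t<T_*=2E_\beta^2/M$. For $E$ slightly above $\sqrt{Mt/2}$ only the lightest nucleus contributes, so

$$\int_t^{2E^2/M}w(T)\left(E^2-\tfrac12MT\right)dT=0 .$$

Two derivatives with respect to $E^2$ give $w=0$ just above $t$, which is a contradiction. All events below $T_*$ must therefore be discarded. For sapphire, $T_*=437$ eV.

Now let $N(T)$ be the count above $T$, with slope $\kappa(T)=-d\ln N/d\ln T$. Then $Y=\int N\,dw$, and the worst distortion with $|\delta|\le\eta$ shifts $Y$ at first order by

$$\eta\int\kappa N\,|dw|\;\ge\;\eta\,|Y|\inf_{T\ge T_*}\kappa(T).$$

As a function of $\ln a$, $F$ is the convolution of $E^3\phi$ with $(1-a^2/E^2)^2\theta(E-a)$. For Eq. (1), both factors are log-concave in the logarithmic variables, so $F$ is too [20]. Thus $D/F$ increases with $a$. Since $\kappa(T)$ is a weighted mean of $D/F$ over the nuclear species,

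$$\max\frac{|\delta Y|}{|Y|}\ge\frac{D(E_\beta)}{F(E_\beta)}\,\eta\simeq0.7\,\eta \tag{18}$$

for every target, threshold and weight.

Equation (6) is not subject to this bound. Its coefficient is 0.29 per detector at 100 eV, and it tends to zero with the threshold. Indeed, $D\le2a^2I_0(0)$ and $F\ge I_2(0)-2a^2I_0(0)$ give $\kappa\le0.12$ at 20 eV.

## VII. RESULTS AND DISCUSSIONS

### A. Sensitivity to the weak mixing angle

The relative uncertainty at 90% C.L. is $1.645\,(\sigma_{\rm stat}^2+\sigma_{\rm sys}^2)^{1/2}/\lambda$. Table III lists the values obtained from the bounds in Eqs. (15) and (17), without background.

**Table III.** Expected $\delta\sin^2\theta_W/\sin^2\theta_W$ in percent at 90% C.L., for 10 kg of total target mass and one year.

| Reactor | $N_S$ | Ref. [4] | $\omega=0$ | $\omega=1$ | $\omega=3/4$ |
|---|---|---|---|---|---|
| Apsara-U | 767 | 8.59 | 4.8 | 4.6 | 4.2 |
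| Dhruva | 5930 | 7.33 | 2.5 | 2.0 | 1.8 |
| PFBR | 9600 | 7.33 | 2.2 | 1.7 | 1.6 |
| VVER | 19800 | 7.12 | 2.1 | 1.4 | **1.3** |

At the VVER reactor, $W$ is determined to 1.53%. The $1\sigma$ uncertainty on $\sin^2\theta_W$ is then 0.81%, or 0.88% with no theoretical value of $g_p$. Both are below the projections of Refs. [6–8].

The gain over Ref. [4] is a factor of five. That study combines flux, target number and efficiency into a 5% error, which alone limits a rate measurement to 4.3% at 90% C.L. Here the flux drops out identically, while the other two are assumed to be known to 0.5% in the ratio.

The numerical gain over an imported flux is smaller. With the same instrumental errors, 10 kg of sapphire and the 1.5% flux error of Ref. [8] would give 0.90% at $1\sigma$. That figure, however, relies on transferring a spectrum measured at another reactor and on a model below 1.8 MeV.

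Backgrounds can be subtracted with the reactor-off data. Suppose each sample has a steady background that is $r$ times the signal and has the same shape. For a duty cycle of 70%, $\sigma^2_{\rm stat}$ is multiplied by $1+r(1+7/3)$.

The assumed signal rate has also been checked. Equation (1) with 205 MeV per fission reproduces the Apsara-U rate of Ref. [4], but it gives 7.3 rather than 10.85 counts per kg and day at the VVER. Table IV shows the effect of these variations.

**Table IV.** Uncertainty on $\sin^2\theta_W$ at the VVER for $\omega=3/4$.

| Variation | $1\sigma$ (%) | 90% C.L. (%) |
|---|---|---|
| None | 0.81 | 1.3 |
| Rate of 7.3 per kg and day | 0.87 | 1.4 |
| $r=0.12$, the level of Ref. [8] | 0.86 | 1.4 |
| $r=1$, the highest level of Ref. [4] | 1.2 | 2.0 |
| All instrumental errors doubled | 1.3 | 2.1 |

The improvement over Ref. [4] survives all of these variations. The improvement over Ref. [8] requires a comparable background fraction and instrumental errors near those of Table II.

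The hardest requirement is expected to be neutron shielding, because hydrogen scatters keV neutrons about a hundred times more strongly per unit mass than sapphire. Reactor-correlated neutrons are not removed by the subtraction and have been assumed negligible.

### B. Sensitivity to a vector mediator

A vector mediator with universal coupling $g_{Z'}$ changes the weak charge of a nucleus of mass number $A_i$ to [4]

$$Q_i-\frac{3\sqrt2\,A_i\,g_{Z'}^2}{G_F\,(q^2+m_{Z'}^2)} .$$

It leaves IBD unchanged. In hydrogen it interferes at leading order only with the small vector charge of the proton, which has a negligible effect at the couplings considered. To first order, the estimator shifts by

$$\delta\ln\hat W=-\frac{6\sqrt2\,g_{Z'}^2}{G_F}\left\langle\frac{A_i/Q_i}{q^2+m_{Z'}^2}\right\rangle_S , \tag{19}$$

where the average is taken over the sapphire events.

Both nuclei have $A_i/Q_i\ge2.01$. Equation (2), together with $I_4(a_{\rm O})=295$, gives

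$$\langle q^2\rangle_S\le\frac{4I_4(a_{\rm O})}{3\bar F}<26\ {\rm MeV}^2 .$$

By Jensen's inequality, the average in Eq. (19) is at least $2.01/(m_{Z'}^2+26\ {\rm MeV}^2)$. Requiring $|\delta\ln\hat W|<1.645\times1.53\%$ gives the flux-independent sensitivity

$$g_{Z'}\lesssim1.3\times10^{-7}\sqrt{(m_{Z'}/{\rm MeV})^2+26}\qquad(90\%\ {\rm C.L.}). \tag{20}$$

As in other rate measurements, a narrow band at larger coupling remains open, where the weak charge changes sign.

At $m_{Z'}=1$ GeV, Eq. (20) gives $1.3\times10^{-4}$. A 5% normalization error would allow only $2.4\times10^{-4}$, and 500 kg yr of germanium is projected to reach $1.9\times10^{-4}$ [6]. For keV masses, electron scattering gives stronger limits if the mediator also couples to electrons [6]. No improvement is claimed for the magnetic moment or scalar mediator limits of Ref. [4].

## VIII. SUMMARY

The flux has been the main external input to reactor measurements of the weak mixing angle by CEνNS. It has been shown that weighted proton recoils reproduce the CEνNS and IBD cross sections at every antineutrino energy. The nuclear weak charge can then be obtained from two counts and two weighted sums, without knowledge of the flux or of the axial charge of the proton. The neutral-current sum rule also avoids a calibration limit that applies to every flux-independent weighted count normalized by IBD alone.

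At the total mass, threshold and exposure considered for the ICNSE, the projected uncertainty on $\sin^2\theta_W$ falls from 7.1% to 1.3% at 90% C.L. The sum rules follow from the cross sections alone. The quoted precision is a projection, and it requires a low-background hydrogen detector that has yet to be built.
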